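# Metastability of Critical and Supercritical Multi-Species Zero-Range Processes via Lyapunov Functions and the Resolvent

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the condensing zero-range process with $k\ge1$ species, each driven by its own, possibly non-reversible, random walk. We prove that the condensate moves as a Markov chain throughout the condensing regime $\alpha\ge1$. The critical case $\alpha=1$, with time scale $N^2\log N$, was conjectured by Kim and Lee for two species and left open by Landim, Marcondes and Seo for one asymmetric species. The result holds for all valleys of width $o(N)$ that carry the stationary measure, and includes convergence in total variation at fixed times. The main step is an escape estimate with optimal threshold exponent $1+\alpha$, obtained from a Lyapunov function built by induction on the faces of an orthant.

## 1. Introduction and Main Results

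A metastable system equilibrates quickly inside each of several regions and moves between them only on a much longer time scale. Its mathematical theory includes the pathwise approach [CGOV84], the potential-theoretic approach [BEGK04], and the martingale approach [BL10], which describes the slow motion by a reduced Markov chain. Landim, Marcondes and Seo [LMS25] showed that this reduction is equivalent to a property of resolvent equations.

Kim and Lee [KL26] combined that criterion with the $H^1$-approximation method of [KS25] to treat the supercritical two-species zero-range process. They control the dynamics inside a valley by capacity bounds, which require valleys of logarithmic width. At criticality the valleys must have width $N^{1-o(1)}$. Here we develop a local analysis that works at every width $o(N)$ and needs no reversibility.

**Notation.** The constants $c,C>0$ may change between lines and never depend on $N$. We write $a_N\ll b_N$ if $a_N/b_N\to0$, and $a_N\simeq b_N$ if $a_N/b_N\to1$. Vectors are rows, $|\cdot|$ is the $\ell^1$-norm, and $\|\cdot\|$ is the Euclidean norm. For $v\in\mathbb N_0^k$, $\binom{|v|}{v}$ is the multinomial coefficient. Hitting times are denoted by $H$, and $\operatorname{osc}f:=\max f-\min f$.

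### 1.1. Multi-Species Zero-Range Process

Fix a finite set $S$ with $\kappa:=|S|$, and an integer $k\ge1$. For $1\le i\le k$, let $r_i$ be irreducible jump rates on $S$, with generator $Q_i$ and invariant measure $m_i$ normalized by $\max m_i=1$. As in [KL26], we assume that
$$S_\star:=\{x\in S:m_i(x)=1\text{ for all }i\}\quad\text{satisfies}\quad\kappa_\star:=|S_\star|\ge2.$$

Let $A=A(N)\in\mathbb N_0^k$ satisfy $|A|=N$ and $A_i/N\to\rho_i>0$. The space $\Omega_N$ consists of the configurations $\eta=(\eta_i(u))_{i\le k,\,u\in S}$ with $A_i$ particles of species $i$. Write $n_u:=|\eta(u)|$ for the occupation of site $u$.

Put $\mathfrak a(0):=1$ and $\mathfrak a(n):=n^\alpha$ for $n\ge1$. Define
$$g(n):=\frac{\mathfrak a(n)}{\mathfrak a(n-1)},\qquad g_i(\eta(u)):=\frac{\eta_i(u)}{n_u}\,g(n_u),$$
both being zero at an empty site. The process $\eta_N(\cdot)$, with laws $\mathbb P_\eta$, is generated by
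$$\mathcal L_NF(\eta):=\sum_i\sum_{u,v\in S}g_i(\eta(u))\,r_i(u,v)\,[F(\eta-\delta^i_u+\delta^i_v)-F(\eta)],$$
where $\delta_u^i$ is one particle of species $i$ at $u$. For $k=2$ this is the model of [KL26]. With $m^\eta:=\prod_{i,u}m_i(u)^{\eta_i(u)}$, the stationary probability measure is
$$\nu_N(\eta)=\frac{N^\alpha}{Z_N\binom NA}\,\mathsf w(\eta),\qquad \mathsf w(\eta):=m^\eta\prod_u\frac1{\mathfrak a(n_u)}\binom{n_u}{\eta(u)}.\tag{1.1}$$

### 1.2. Condensing Regime

We assume throughout that $\alpha\ge1$. There is no condensation for $\alpha<1$ (see [KL26, Theorem 1.3] for $k=2$). For $x\in S_\star$, let $\xi_N^x$ be the configuration with all particles at $x$, and set
$$D_x(\eta):=N-n_x,\qquad\mathcal E_N^x:=\{D_x\le\ell_N\},\qquad\mathcal E_N:=\bigcup_{x\in S_\star}\mathcal E^x_N,\qquad\Delta_N:=\Omega_N\setminus\mathcal E_N.$$
Our only requirement on the integers $\ell_N$ is
$$1\ll\ell_N\ll N,\qquad\text{and}\qquad\log\ell_N\simeq\log N\quad\text{if }\alpha=1.\tag{1.2}$$
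It implies $\nu_N(\mathcal E_N^x)\to1/\kappa_\star$ (Lemma 2.1).

For one species and $\alpha>1$, the motion of the condensate was derived in [BL12] for reversible walks, in [Lan14] for the totally asymmetric walk, and in [Seo19] in general. For $\alpha=1$, it was derived in [LMS23, LMS25] for one species with symmetric rates. The formation of a one-species condensate on the shorter time scale $N^2$ is described in [BJL17, BCL26].

### 1.3. Main Result: Condensate Motion for All $\alpha\ge1$

**Order process.** The trace of $\eta_N$ on $\mathcal E_N$ is obtained by deleting the time spent in $\Delta_N$. Let $X_N(t)\in S_\star$ be the index of the valley containing the trace at time $t$.

**Limiting Markov chain.** Let
$$\mathsf b_i(f,h):=\sum_um_i(u)h(u)(-Q_if)(u).$$
For distinct $x,y\in S_\star$, let $h_{i,x,y}(u)$ be the probability that the $i$th walk, started at $u$, hits $x$ before $y$. The capacity is $c_i(x,y):=\mathsf b_i(h_{i,x,y},h_{i,x,y})$. Define
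$$\tau(x,y):=\sum_i\frac{\rho_i}{c_i(x,y)},\qquad\mathcal I_\alpha:=\int_0^1t^\alpha(1-t)^\alpha\,dt,$$
$$(\theta_N,\gamma_\alpha):=\begin{cases}\big(N^{1+\alpha},\ \sum_{n\ge0}1/\mathfrak a(n)\big)&\text{if }\alpha>1,\\ \big(N^2\log N,\ 1\big)&\text{if }\alpha=1.\end{cases}$$
Let $\mathbb X$ be the chain on $S_\star$ with jump rates
$$\mathfrak r(x,y):=\frac1{\gamma_\alpha\,\mathcal I_\alpha\,\tau(x,y)},$$
generator $\mathfrak L$, and transition probabilities $p_t(x,y)$. At criticality, $\mathfrak r(x,y)=6/\tau(x,y)$.

**Theorem 1.1.** *Let $k\ge1$ and $\alpha\ge1$, and assume (1.2). The following hold for every $x\in S_\star$.*

1. *(Local metastability) If $\ell_N\ll\tilde\ell_N\le N$, then*
$$\lim_{N\to\infty}\inf_{\eta\in\mathcal E_N^x}\mathbb P_\eta\big[H_{\xi_N^x}<\tilde\ell_N^{\,2}\wedge H_{\{D_x\ge\tilde\ell_N\}}\big]=1.$$
2. *(Dynamical transitions) For any sequence of initial configurations in $\mathcal E_N^x$, the process $X_N(\theta_N\,\cdot)$ converges in law, in the Skorokhod topology, to $\mathbb X$ started at $x$.*
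3. *(Negligibility) For every $T>0$,*
$$\lim_{N\to\infty}\sup_{\eta\in\mathcal E_N^x}\mathbb E_\eta\int_0^T\mathbf 1\{\eta_N(\theta_Nt)\in\Delta_N\}\,dt=0.$$
4. *(Law at fixed times) For every $t>0$,*
$$\lim_{N\to\infty}\sup_{\eta\in\mathcal E_N^x}\Big\|\mathbb P_\eta[\eta_N(\theta_Nt)\in\cdot\,]-\sum_{y\in S_\star}p_t(x,y)\,\nu_N(\,\cdot\mid\mathcal E_N^y)\Big\|_{\rm TV}=0.$$

Part (1) is an immediate consequence of the following estimate, which holds on all scales.

**Theorem 1.2 (Escape estimate).** *For each $q\in(0,1+\alpha)$ there is $C_q$ such that, for all $N$, $x\in S_\star$, $\eta\in\Omega_N$ and $1\le R\le N$,*
$$\mathbb P_\eta\big[H_{\xi_N^x}\ge R^2\wedge H_{\{D_x\ge R\}}\big]\le C_q\Big(\frac{D_x(\eta)}R\Big)^q.$$

**Remark 1.3.** Theorem 1.4 of [KL26] gives (1)–(3), without the time bound in (1), for $k=2$, $\alpha>1$, $\ell_N=\lfloor\gamma\log N\rfloor$ with $\gamma$ small, and $\tilde\ell_N=\lfloor N^b\rfloor$. Their Remark 1.7 states the supercritical rates for general $k$, and their Remark 1.8 conjectures the critical case. For $k=1$ and $\alpha=1$, Theorem 1.1 settles the asymmetric problem posed in the introduction of [LMS25].

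**Remark 1.4 (Sharpness).** Theorem 1.2 fails for $q>1+\alpha$. Indeed, if $k=1$ and $\kappa=2$, then $D_x$ is a birth-and-death chain with resistances proportional to $\mathfrak a(j)\mathfrak a(N-1-j)$. For $D_x\le R\le N/2$, it reaches $R$ before $0$ with probability of order $(D_x/R)^{1+\alpha}$.

Also, among widths $\ell_N\ll N$, condition (1.2) is necessary for (3). If it fails, the proof of Lemma 2.1 gives $\nu_N(\Delta_N)\not\to0$. Part (4), applied to wider valleys, shows that the expectation in (3) equals $T\nu_N(\Delta_N)+o(1)$.

### 1.4. Proof Ideas

**Resolvent theory.** Given $\lambda>0$ and $\mathfrak g:S_\star\to\mathbb R$, let $F_N$ and $\mathfrak f$ solve
$$(\lambda-\theta_N\mathcal L_N)F_N=\sum_{x\in S_\star}\mathfrak g(x)\mathbf 1_{\mathcal E_N^x},\qquad(\lambda-\mathfrak L)\mathfrak f=\mathfrak g.\tag{1.3}$$
By [LMS25, Theorem 2.3], which applies to any sequence of finite irreducible chains with disjoint valleys, parts (2) and (3) together are equivalent to the next statement.

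**Theorem 1.5.** *For all $\lambda$, $\mathfrak g$ and $x\in S_\star$, we have $\sup_{\mathcal E_N^x}|F_N-\mathfrak f(x)|\to0$.*

**Local analysis.** Suppose that $L\ll N$ particles lie outside the condensate. Within time $O(L)$, the species reach the proportions $\rho_i$ at all heavily occupied sites. We prove this by Bramson's entropy method for processor-sharing networks [Bra96, Bra98]. On the time scale $L^2$, the occupations are then governed by a singular elliptic operator on an orthant. We identify it using Green function coordinates, familiar from Jackson networks (see e.g. [IT12]), and a perturbed test function.

**Lyapunov function.** The main new ingredient is a strict supersolution of this operator, homogeneous of any prescribed degree in $(0,1+\alpha)$. Homogeneous Lyapunov functions for reflected Brownian motions appear in [DW94], and a superharmonic function for symmetric zero-range processes appears in [LMS23]. Product barriers, projections onto faces and adapted norms are ideas from [BJL17, BCL26]. In those zero-range papers, the coefficients come from a Markov generator. With several species the coefficient matrix is the inverse of an average of Green matrices, and our construction uses only its positive definiteness.

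**$H^1$-approximation.** Theorem 1.2 makes $F_N$ almost constant on small macroscopic neighborhoods of each $\xi_N^x$. We identify these constants by testing (1.3) against an approximate adjoint equilibrium potential. The weighting of the species and the telescoping identity in this step follow [KL26].

**Organization of the article.** Section 2 contains the stationary estimates. Section 3 constructs the Lyapunov function, and Section 4 proves Theorem 1.2. Section 5 constructs the test function. Section 6 proves Theorem 1.5 and part (4) of Theorem 1.1.

## 2. Stationary State Analysis

Let $\Gamma_\ell:=\sum_{0\le n\le\ell}1/\mathfrak a(n)$. By (1.2),
$$\Gamma_{\ell_N/\kappa}\simeq\Gamma_N\simeq\gamma_\alpha\,\theta_N\,N^{-1-\alpha}.\tag{2.1}$$

Given $n\in\mathbb N_0^S$ with $|n|=N$, take a uniformly random word containing $A_i$ copies of each letter $i$, and cut it into blocks of lengths $n_u$. The letter counts of the blocks form a random configuration $\eta$. Denote the expectation by $\mathsf E_n$. By (1.1),
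$$Z_N\nu_N(\mathcal U)=\sum_{|n|=N}\frac{N^\alpha}{\prod_u\mathfrak a(n_u)}\,\mathsf E_n[m^\eta\mathbf 1_{\mathcal U}].\tag{2.2}$$

The quantity $\mu_N(n):=\mathsf E_n[m^\eta]$ depends only on $(n_u)_{u\notin S_\star}$. Put $\bar m(u):=\sum_i\rho_im_i(u)$, which is less than $1$ off $S_\star$. When these coordinates are fixed, $\mu_N(n)\to\prod_{u\notin S_\star}\bar m(u)^{n_u}$.

Keeping only the factors of $m^\eta$ at one site $u$, Maclaurin's inequality gives $\mu_N(n)\le(\sum_iA_im_i(u)/N)^{n_u}$. Choosing the most occupied $u\notin S_\star$, we find $\upsilon<1$ such that, for large $N$,
$$\mu_N(n)\le\upsilon^{\sum_{u\notin S_\star}n_u}.\tag{2.3}$$
For $\emptyset\ne T\subset S_\star$, define
$$\Sigma_T(\ell):=\sum_{n\in\mathbb N_0^{S\setminus T},\ |n|\le\ell}\frac{\mu_N(n)}{\prod_{u\notin T}\mathfrak a(n_u)},\qquad\Pi:=\prod_{u\notin S_\star}\sum_{j\ge0}\frac{\bar m(u)^j}{\mathfrak a(j)}.$$

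**Lemma 2.1.** *We have*
$$\Sigma_T(\ell_N)\simeq\Sigma_T(N)\simeq\Pi\,\Gamma_N^{\kappa_\star-|T|},\qquad Z_N\simeq\kappa_\star\Pi\,\Gamma_N^{\kappa_\star-1},\qquad\nu_N(\mathcal E_N^x)\to1/\kappa_\star.$$

*Proof.* For an upper bound on $\Sigma_T(\ell)$, let each coordinate in $S_\star\setminus T$ range freely up to $\ell$. For a lower bound, restrict all coordinates to be at most $\ell/\kappa$. The first claim follows from (2.1), (2.3) and dominated convergence.

By (2.2), $Z_N\nu_N(\mathcal E_N^x)\simeq\Sigma_{\{x\}}(\ell_N)$. Every configuration in $\Delta_N$ has a site $u$ with $n_u\ge N/\kappa$. The contribution of $u\notin S_\star$ to $Z_N\nu_N(\Delta_N)$ is exponentially small by (2.3). That of $u\in S_\star$ is at most
$$C[\Sigma_{\{u\}}(N)-\Sigma_{\{u\}}(\ell_N)]=o(\Gamma_N^{\kappa_\star-1}).$$
This proves the other two claims. ∎

Let $\Omega_N^i$ be the configuration space with one particle of species $i$ removed. For $\xi\in\Omega_N^i$, define $\hat\nu_N(\xi):=N^\alpha\mathsf w(\xi)/(Z_N\binom NA)$. Fix $x\in S_\star$ and $\epsilon\in(0,1/10)$, and consider the following subsets of $\Omega_N^i$:
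$$\mathcal O:=\{\epsilon N/2\le n_x\le(1-\epsilon/2)N\},\qquad\mathcal B:=\Big\{\max_j|\xi_j(x)-n_xA_j/N|\le N^{2/3}\Big\},$$
$$\mathcal T^y:=\Big\{\xi\in\mathcal O:\sum_{u\ne x,y}n_u\le\ell_N\Big\},\qquad y\in S_\star\setminus\{x\}.$$
The tubes $\mathcal T^y$ are disjoint for large $N$.

**Lemma 2.2.** *For fixed $\epsilon$,*
$$\hat\nu_N(\mathcal O)=O(N^2/\theta_N),\qquad\hat\nu_N\Big(\mathcal O\setminus\bigcup_y(\mathcal T^y\cap\mathcal B)\Big)=o(N^2/\theta_N).$$

*Proof.* Up to a bounded factor, $Z_N\hat\nu_N$ is given by (2.2) for the system with $N-1$ particles. Hoeffding's inequality for sampling without replacement [Hoe63], together with $m^\xi\le1$, gives $\hat\nu_N(\mathcal B^c)\le N^Ce^{-cN^{1/3}}$.

Each $\xi\in\mathcal O$ has a site $y\ne x$ with $n_y\ge\epsilon N/(4\kappa)$. The sites $y\notin S_\star$ contribute an exponentially small mass. For $y\in S_\star$, fix the occupations outside $\{x,y\}$. There are at most $N$ choices of $n_x$, and each has $N^\alpha/(\mathfrak a(n_x)\mathfrak a(n_y))\le C_\epsilon N^{-\alpha}$. By Lemma 2.1 and (2.1), this site contributes at most $C_\epsilon N^{1-\alpha}/\Gamma_N=O(N^2/\theta_N)$.

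Outside $\mathcal T^y$, the same computation involves $\Sigma_{\{x,y\}}(N-1)-\Sigma_{\{x,y\}}(\ell_N)$ for the smaller system. By Lemma 2.1, this gains a factor $o(1)$. ∎

## 3. Lyapunov Function Construction

Let $I$ be a finite nonempty set. Let $\mathsf R$ be a real $I\times I$ matrix that is *positive definite*, meaning that $v\mathsf Rv^\top>0$ for $v\ne0$. Symmetry is not assumed. This property passes to inverses and principal submatrices, and hence to Schur complements. Define
$$\mathfrak d_y:=\sum_{w\in I}\mathsf R(y,w)\,\partial_w,\qquad\mathscr L:=\sum_{y\in I}\Big(\partial_y-\frac\alpha{z_y}\Big)\mathfrak d_y.$$

Fix $p\in(0,1+\alpha)$. In this section, "homogeneous" means positively homogeneous of degree $p$. We call $V:\mathbb R^I\setminus\{0\}\to[0,\infty)$ *admissible* if it is smooth and homogeneous and, for each $y$, $\mathfrak d_yV$ vanishes in a neighborhood of every $z\in\mathbb R_+^I\setminus\{0\}$ with $z_y=0$. In that case $\mathscr LV$ is continuous on $\mathbb R_+^I\setminus\{0\}$, the $y$th term being read as zero where $z_y=0$.

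**Proposition 3.1.** *There is an everywhere positive admissible function $V$ with $\mathscr LV<0$ on $\mathbb R_+^I\setminus\{0\}$.*

### 3.1. A Barrier on the Open Orthant

Write $z_{\min}:=\min_yz_y$ and $\mathbb S^\circ:=\{z\in(0,\infty)^I:\|z\|=1\}$. For smooth positive functions $a,b$, smooth $\beta$, and $t:=b/a$, the chain rule gives
$$\mathscr L[a\beta(t)]=\beta'(t)\,\mathscr Lb+[\beta(t)-t\beta'(t)]\,\mathscr La+a\beta''(t)\,\nabla t\,\mathsf R\,(\nabla t)^\top.\tag{3.1}$$

**Lemma 3.2.** *If $j:=|I|\ge2$, there is a smooth positive homogeneous $f$ on $(0,\infty)^I$ such that $\mathscr Lf<0$ and*
$$f\le Cz_{\min}^2,\qquad\|\nabla f\|\le Cf/z_{\min}\qquad\text{on }\mathbb S^\circ.$$

*Proof.* Fix a smooth concave nondecreasing $\beta$ on $[0,\infty)$ with $\beta(t)=t$ near $0$ and $\beta=1$ on $[2,\infty)$. Put $a\sqcap b:=a\beta(b/a)\le b$. The first two coefficients in (3.1) are nonnegative and not both zero, and the last term is nonpositive. Hence
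$$\mathscr L(a\sqcap b)<0\quad\text{wherever }\mathscr La<0\text{ and either }\mathscr Lb<0\text{ or }b\ge2a.\tag{3.2}$$
Also, $\nabla\log(a\sqcap b)$ is a convex combination of $\nabla\log a$ and $\nabla\log b$.

*Step 1: products.* Let $P:=\prod_yz_y$. For $0<s\le\alpha$,
$$\frac{\mathscr LP^s}{P^s}=s(s-\alpha)\sum_{y,w}\frac{\mathsf R(y,w)}{z_yz_w}-s\sum_y\frac{\mathsf R(y,y)}{z_y^2}\le-\frac{cs}{z_{\min}^2}.$$
Since $p/j<(1+\alpha)/2\le\alpha$, we obtain $\mathscr LP^{p/j}<0$. The case $s=1$ shows that $\varphi:=\|z\|^{p-j}P$ satisfies
$$\mathscr L\varphi/\varphi\le-cz_{\min}^{-2}+C(z_{\min}\|z\|)^{-1}.$$
Thus $\mathscr L\varphi<0$ on $\{z_{\min}<c_0\|z\|\}$ for some $c_0>0$.

*Step 2: quadratic decay.* Let
$$s_y:=z_y\sum_{w\ne y}\frac1{z_w},\qquad\psi(s):=\frac s{1+\sqrt s},\qquad\varphi_y:=\varphi\,\psi(s_y).$$
We claim that $\mathscr L\varphi_y<0$ on $\{s_y\le s_0\}$ for some $s_0\in(0,1)$.

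The function $\varphi_y$ is built from the coordinates by products, powers and positive sums. Therefore $|\partial_w\varphi_y|\le C\varphi_y/z_w$ and $|\partial_v\partial_w\varphi_y|\le C\varphi_y/(z_vz_w)$. For $w\ne y$ we have $1/\|z\|\le1/z_w\le s_y/z_y$. So, when $s_y\le1$, all terms of $\mathscr L\varphi_y$ other than those with coefficient $\mathsf R(y,y)$ are $O(\varphi_ys_y/z_y^2)$. The same holds for terms in which $\|z\|^{p-j}$ is differentiated.

Apart from the factor $\|z\|^{p-j}$, $\varphi_y$ depends on $z_y$ as a multiple of $u(s_y)$, where $u(s):=s\psi(s)=s^2-s^{5/2}+s^3-\cdots$. Since $u'>0$ and $\alpha\ge1$,
$$\frac{s^2u''-\alpha su'}u\le\frac{s^2u''-su'}u=-\frac54\sqrt s+O(s).$$
Hence $z_y^2\mathscr L\varphi_y/\varphi_y\le-\frac54\mathsf R(y,y)\sqrt{s_y}+Cs_y$, which proves the claim.

*Step 3: gluing.* Put $K:=2/\psi(s_0)$ and $\tilde\varphi:=\varphi\prod_y\beta(K\psi(s_y))$. If $s_y<1$, then $s_w>1$ for all $w\ne y$. Thus $\tilde\varphi$ coincides locally with $\varphi$ or with one of the functions $\varphi\sqcap K\varphi_y$. By (3.2), $\mathscr L\tilde\varphi<0$ on $\{z_{\min}<c_0\|z\|\}$.

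If $z_y\le z_w$ are the two smallest coordinates of $z\in\mathbb S^\circ$, then
$$\tilde\varphi\le K\varphi s_y\le CPz_y/z_w\le Cz_y^2.$$
Choose $K'$ so that $K'\tilde\varphi\ge2P^{p/j}$ on $\{z_{\min}\ge c_0\|z\|\}$. By (3.2) and the observation following it, $f:=P^{p/j}\sqcap K'\tilde\varphi$ has all the stated properties. ∎

The quadratic decay lets us cut $f$ off near the boundary at arbitrarily small cost.

**Lemma 3.3.** *Let $\mathcal K\subset\mathbb S^\circ$ be compact and let $a,b>0$. There is a smooth homogeneous $U\ge0$ on $\mathbb R^I\setminus\{0\}$, vanishing outside some cone $\{z_{\min}\ge c\|z\|\}$, such that*
$$\mathscr LU\le a\ \text{ on }\mathbb S^\circ,\qquad U>0\ \text{ and }\ \mathscr LU\le-b\ \text{ on }\mathcal K.$$

*Proof.* If $|I|=1$, take a large multiple of $(z\vee0)^p$, using $\mathscr Lz^p=\mathsf R\,p(p-1-\alpha)z^{p-2}<0$.

Otherwise, let $\varepsilon>0$. Since $1/t$ is not integrable at $0$, there is a smooth convex $\chi$ on $[0,\infty)$ that vanishes near $0$ and satisfies $\chi'=1$ on $[\varepsilon,\infty)$ and $t\chi''\le\varepsilon$. Then $0\le t\chi'-\chi\le\varepsilon t$.

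Set $U_\varepsilon:=\|z\|^p\chi(f/\|z\|^p)$, extended by zero. By Lemma 3.2, it vanishes outside a cone of the stated form. On $\mathbb S^\circ$ we have $|\mathscr L\|z\|^p|\le C/z_{\min}$, so (3.1) gives
$$\mathscr LU_\varepsilon\le\chi'(f)\mathscr Lf+C\varepsilon f/z_{\min}^2\le\chi'(f)\mathscr Lf+C\varepsilon.$$
Choose $M$ with $M\mathscr Lf\le-b-a$ on $\mathcal K$. Then $U:=MU_\varepsilon$ works once $MC\varepsilon\le a$ and $\varepsilon<\min_{\mathcal K}f$. ∎

### 3.2. Induction on the Faces

*Proof of Proposition 3.1.* We use induction on $|I|$, assuming the result for all smaller nonempty index sets.

*Step 1: extension from a face.* Let $\emptyset\ne B\subsetneq I$ and $E:=I\setminus B$. Define
$$\pi z:=z_B-z_E\mathsf R_{EE}^{-1}\mathsf R_{EB},\qquad\mathsf R^B:=\mathsf R_{BB}-\mathsf R_{BE}\mathsf R_{EE}^{-1}\mathsf R_{EB}.$$
The map $\pi$ annihilates the rows of $\mathsf R$ indexed by $E$, and sends those indexed by $B$ to the rows of $\mathsf R^B$. Let $\mathscr L^B$ be the operator associated with $\mathsf R^B$, and let $U$ be any function given by Lemma 3.3 for this operator. Let $V_E$ be given by the induction hypothesis for $\mathsf R_{EE}$, with $V_E(0):=0$.

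Take a smooth $\chi_0\ge0$ equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$. Put
$$\tilde U(z):=U(\pi z)\,\chi_0\Big(\frac{V_E(z_E)}{\delta\|\pi z\|^p}\Big),$$
with $\tilde U(z):=0$ if $\pi z=0$. The cutoff equals $1$ near nonzero points with $z_E=0$, and equals $0$ near nonzero points with $\pi z=0$. Hence $\tilde U$ is smooth and homogeneous.

On the support of $\tilde U$ we have $\|z_E\|\le C\delta^{1/p}\|\pi z\|$ and $\min_{y\in B}(\pi z)_y\ge c\|\pi z\|$. For small $\delta$, it follows that
$$\min_{y\in B}z_y\ge c'\|z\|\quad\text{on the support of }\tilde U.\tag{3.3}$$
This gives the admissibility condition for $y\in B$. For $y\in E$, the derivative $\mathfrak d_y$ annihilates functions of $\pi z$, and acts on $V_E(z_E)$ as the corresponding derivative for $\mathsf R_{EE}$. The condition then follows from the admissibility of $V_E$ if $z_E\ne0$, and from the local constancy of the cutoff if $z_E=0$. So $\tilde U$ is admissible.

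Near the open face $\{z_E=0,\ z_B\in(0,\infty)^B\}$ we have $\tilde U=U\circ\pi$. Therefore, on that face,
$$\tilde U(z)=U(z_B),\qquad\mathscr L\tilde U(z)=\mathscr L^BU(z_B).\tag{3.4}$$
For $B=I$, all these properties hold with $\tilde U:=U$ and $\mathscr L^I:=\mathscr L$.

*Step 2: summing over faces.* Let $\mathbb S_j$ be the compact set of unit vectors in $\mathbb R_+^I$ with at most $j$ nonzero coordinates. We construct admissible functions $V_j$ with $V_j>0$ and $\mathscr LV_j<0$ on $\mathbb S_j$. Start from $V_0:=0$, noting that $\mathbb S_0=\emptyset$.

Given $V_{j-1}$, choose $a>0$ and a relatively open set $O\supset\mathbb S_{j-1}$ in $\mathbb S_{|I|}$ on which $V_{j-1}>0$ and $\mathscr LV_{j-1}\le-2a$. Take $b>\max_{\mathbb S_{|I|}}|\mathscr LV_{j-1}|$. For each $B$ with $|B|=j$, the points of $\mathbb S_j\setminus O$ supported in $B$ form a compact subset $\mathcal K_B$ of the open face. Apply Lemma 3.3 to $\mathscr L^B,\mathcal K_B,a,b$ to obtain $U_B$, and set
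$$V_j:=V_{j-1}+\sum_{|B|=j}\tilde U_B.$$

By (3.3), $\tilde U_B$ vanishes near $z\in\mathbb S_j$ unless the support of $z$ is exactly $B$. By (3.4), we get $\mathscr LV_j\le-a$ on $\mathbb S_j\cap O$ and $\mathscr LV_j<0$ on each $\mathcal K_B$. On all these sets $V_j>0$.

Finally, the zero set of $V_{|I|}$ on the unit sphere of $\mathbb R^I$ is compact and disjoint from $\mathbb S_{|I|}$. To obtain $V$, add a smooth nonnegative homogeneous function that is positive on this zero set and vanishes near $\mathbb S_{|I|}$. ∎

## 4. Local Analysis in the Valleys

Fix $x\in S_\star$, and write $D:=D_x$ and $I:=S_\star\setminus\{x\}$. We measure the imbalance of a configuration by
$$J(\eta):=\sum_{y\in I}\sum_i|\eta_i(y)-\rho_in_y|+\sum_{u\notin S_\star}n_u.$$
This formula also applies to nonnegative real arrays indexed by the species and by $S\setminus\{x\}$. The *local limit* means the limit along an arbitrary sequence of pairs $(N,L)$ with $L\to\infty$ and $L/N\to0$.

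### 4.1. Equilibration of the Species

A *fluid path* is a Lipschitz family $\zeta_i(t,u)\ge0$, $u\ne x$, for which there are measurable functions $\phi_i(t,u)\in[0,2^\alpha/m_i(u)]$, $u\in S$, such that for almost every $t\ge0$ and all $u\ne x$,
$$\dot\zeta_i(u)=\sum_{v\in S}\big[m_i(v)r_i(v,u)\phi_i(v)-m_i(u)r_i(u,v)\phi_i(u)\big],\tag{4.1}$$
$$\phi_i(x)=\rho_i,\qquad m_i(u)\phi_i(u)=\frac{\zeta_i(u)}{|\zeta(u)|}\quad\text{if }\zeta(u)\ne0.\tag{4.2}$$
This class is invariant under the scaling $\zeta\mapsto\zeta(K\,\cdot)/K$.

**Lemma 4.1.** *There is $M_0$ such that every fluid path with $|\zeta(0)|\le1$ satisfies $\sup_t|\zeta(t)|\le M_0$. Moreover, $J(\zeta(t))\to0$ as $t\to\infty$, uniformly over these paths.*

*Proof.* Let $\Lambda(t):=\max_{i,u}|\phi_i(t,u)-\rho_i|$. Adding a constant to $\phi_i$ does not change (4.1), so $|\dot\zeta|\le C\Lambda$. Following [Bra96], consider
$$\mathcal H:=\sum_{u\ne x}\sum_i\zeta_i(u)\log\frac{\zeta_i(u)}{|\zeta(u)|\,\rho_im_i(u)}.$$
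This is a continuous function of $\zeta$. By Jensen's inequality it is nonnegative, and it vanishes exactly where $J$ does.

For $u\in I$, the $u$th term is at most $|\zeta(u)|\sum_i(\phi_i(u)-\rho_i)^2/\rho_i$. For $u\notin S_\star$ it is at most $C|\zeta(u)|$, and if $\zeta(u)\ne0$ then (4.2) gives $k\Lambda\ge1-\bar m(u)>0$. Thus
$$\mathcal H\le C|\zeta|\Lambda^2.\tag{4.3}$$

Next we show that
$$\mathcal H(t)+c\int_s^t\Lambda^2\le\mathcal H(s)\qquad\text{for }s\le t.\tag{4.4}$$
Define $\mathcal H^\varepsilon$ by replacing $\zeta_i(u)$ with $\zeta_i(u)+\varepsilon m_i(u)|\zeta(u)|$ and $\rho_i$ with $\rho_i+\varepsilon$, leaving the factor $|\zeta(u)|$ in the denominator unchanged. This function is Lipschitz. Put $\psi_i:=\phi_i+\varepsilon$. Where $\zeta(u)\ne0$, direct differentiation gives
$$\frac{\partial\mathcal H^\varepsilon}{\partial\zeta_i(u)}=\log\frac{\psi_i(u)}{\psi_i(x)}+O(\varepsilon|\log\varepsilon|).$$
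At almost every time with $\zeta(u)=0$ we have $\dot\zeta(u)=0$, and the $u$th term of $\mathcal H^\varepsilon$ has derivative zero. Hence, by (4.1), almost everywhere
$$\frac{d\mathcal H^\varepsilon}{dt}=\sum_i\sum_{u,v\in S}m_i(u)r_i(u,v)\,\psi_i(u)\log\frac{\psi_i(v)}{\psi_i(u)}+O(\varepsilon|\log\varepsilon|).$$
Use $a\log(b/a)\le b-a-(\sqrt a-\sqrt b)^2$. The linear terms cancel by stationarity. By irreducibility and the boundedness of $\psi_i$, the remaining sum is at most $-c\Lambda^2$. Integrating and letting $\varepsilon\to0$ proves (4.4).

By (4.4) and Cauchy–Schwarz, $|\zeta(t)|\le C(1+\sqrt t)$. For $t\ge1$, (4.3) and (4.4) then give
$$\mathcal H(t)\ge c\int_t^{2t}\Lambda^2\ge c\sqrt t\,\mathcal H(2t).$$
Four iterations yield $\mathcal H(t)\le Ct^{-2}$. Consequently $\int_t^{2t}\Lambda\le C\sqrt{t\mathcal H(t)}\le Ct^{-1/2}$. Summing over dyadic $t$ bounds $|\zeta|$ uniformly. The claim about $J$ follows by compactness. ∎

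**Lemma 4.2.** *Let $M:=M_0+1$. For all $K>1$ and $\delta>0$ there is $t_0$ such that, starting from $D(\eta)=L$, the following hold with probability tending to one in the local limit:*

- *(a) $D(\eta_N(t))\le ML$ for all $t\le t_0L$;*
- *(b) $J(\eta_N(t))\le\delta L$ whenever $t_0L\le t\le L^3\wedge H_{\{D\ge KL\}}$.*

*Proof.* By Lemma 4.1 and scaling, choose $t_0$ so that $J(\zeta(t_0))<\delta$ for all fluid paths with $|\zeta(0)|\le K$.

Each coordinate of $\eta_N$ satisfies the integrated form of (4.1), with $\phi_i^N(u):=g_i(\eta_N(u))/m_i(u)$, up to a martingale. These martingales have unit jumps occurring at bounded rate. By the exponential martingale inequality, the probability of an oscillation larger than $L^{7/8}$ on a given interval of length $2L^{3/2}$ is at most $Ce^{-cL^{1/4}}$. Thus, with probability tending to one, no such oscillation occurs on any interval $[s,s+L^{3/2}]$ with $s\le L^3$.

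Take any sequence of trajectories with this property, and times $s\le L^3$ with $D(\eta_N(s))\le KL$. Along a subsequence, the coordinates of $\eta_N(s+L\,\cdot)/L$ off $x$ converge locally uniformly to a Lipschitz path $\zeta$, and $\phi^N(s+L\,\cdot)$ converges weak-$*$ in $L^\infty$. Equation (4.1) passes to the limit. So does (4.2), because $L/N\to0$ and $g(n)\to1$. Hence $\zeta$ is a fluid path.

If (a) failed along a subsequence of such trajectories, the choice $s=0$ would contradict $|\zeta|\le M_0$. If (b) failed at times $t$, the choice $s=t-t_0L$ would contradict the definition of $t_0$. ∎

### 4.2. Drift Estimate

For $u\ne x$, let $G_i(v,u)$ be the expected time that the $i$th walk, started at $v$, spends at $u$ before hitting $x$. Then
$$Q_iG_i(\cdot,u)=m_i(u)\mathbf 1_x-\mathbf 1_u,$$
where the value at $x$ follows from the stationarity of $m_i$. Define
$$W_{i,u}(\eta):=\sum_v\eta_i(v)G_i(v,u),\qquad W_y:=\sum_iW_{i,y}\quad(y\in I).$$
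We obtain the exact identities
$$\mathcal L_NW_{i,u}=m_i(u)g_i(\eta(x))-g_i(\eta(u)),\qquad\mathcal L_NW_y=g(n_x)-g(n_y).\tag{4.5}$$
Moreover,
$$\mathsf b_i\big(G_i(\cdot,y),G_i(\cdot,w)\big)=G_i(y,w)\qquad\text{for }y,w\in I.\tag{4.6}$$

The functions $G_i(\cdot,y)$ are linearly independent and vanish at $x$. So (4.6) shows that the $I\times I$ matrix $G:=\sum_i\rho_iG_i|_{I\times I}$ is positive definite. Fix $p\in(0,1+\alpha)$, and let $V$ be given by Proposition 3.1 with $\mathsf R:=G^{-1}$. Put
$$Y(\eta):=L^{-1}(W_y)_{y\in I}\,\mathsf R,\qquad z(\eta):=L^{-1}(n_y)_{y\in I}.$$
By linearity, $\|Y-z\|\le CJ/L$. Introduce the constant-coefficient operators
$$\mathscr A_{i,u}:=\frac12\sum_vr_i(u,v)\Big(\sum_{y\in I}[G_i(v,y)-G_i(u,y)]\,\mathfrak d_y\Big)^2.$$
By (4.6),
$$\sum_i\sum_{u\in S}\rho_im_i(u)\mathscr A_{i,u}=\sum_{y,w\in I}G(y,w)\,\mathfrak d_y\mathfrak d_w=\sum_{y\in I}\partial_y\mathfrak d_y.\tag{4.7}$$

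For $0<\epsilon<1<K$ and $\delta>0$, let $\mathcal R:=\{\epsilon L<D<KL,\ J\le\delta L\}$. On $\mathcal R$, and on the configurations one jump away from it, define
$$\Psi:=V(Y)+L^{-2}\sum_i\sum_{u\ne x}W_{i,u}\,(\mathscr A_{i,u}V)(Y).$$

**Lemma 4.3.** *Given $\epsilon$ and $K$, there is $c_1>0$ such that the following holds for all sufficiently small $\delta$. In the local limit, $\Psi=V(Y)+O(1/L)$, and eventually $L^2\mathcal L_N\Psi\le-c_1$ on $\mathcal R$.*

*Proof.* For $\delta\le\epsilon/2$ and $\eta\in\mathcal R$, the vector $z(\eta)$ lies in the compact set $\mathcal K:=\{z\in\mathbb R_+^I:\epsilon/2\le|z|\le K\}$. Choose $b>0$ so that the closed $b$-neighborhood of $\mathcal K$ avoids $0$, and $\mathfrak d_yV=0$ on the $b$-neighborhood of $\{z\in\mathcal K:z_y\le b\}$ for each $y$. Take $\delta$ so small that $\|Y-z\|<b/2$ on $\mathcal R$. Since $W_{i,u}=O(L)$, the first claim follows.

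Let $f$ be $V$ or one of the functions $\mathscr A_{i,u}V$. Taylor's formula and (4.5) give
$$L^2\mathcal L_N[f(Y)]=\sum_{y\in I}L[g(n_x)-g(n_y)]\,\mathfrak d_yf(Y)+\sum_i\sum_{u\in S}g_i(\eta(u))\,\mathscr A_{i,u}f(Y)+O(1/L).\tag{4.8}$$
Constant-coefficient operators commute, so $\mathfrak d_yf(Y)=0$ when $z_y\le b$. When $z_y>b$, the expansion $g(n)=1+\alpha/n+O(n^{-2})$ gives $L[g(n_x)-g(n_y)]=-\alpha/z_y+o(1)$. In particular, $\mathcal L_N[f(Y)]=O(L^{-2})$.

One jump changes $W_{i,u}$ by $O(1)$ and $f(Y)$ by $O(1/L)$. The product rule therefore yields
$$\mathcal L_N[W_{i,u}f(Y)]=[m_i(u)g_i(\eta(x))-g_i(\eta(u))]\,f(Y)+O(1/L).$$
Thus the second term of $\Psi$ replaces each coefficient $g_i(\eta(u))$ in (4.8), for $f=V$, by $m_i(u)g_i(\eta(x))=m_i(u)\rho_i+o(1)$. By (4.7),
$$L^2\mathcal L_N\Psi=\mathscr LV(z)+O(\delta)+o(1)$$
uniformly on $\mathcal R$, with an implied constant independent of $\delta$. Since $\max_{\mathcal K}\mathscr LV<0$, the lemma follows. ∎

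### 4.3. Iteration over Scales

**Lemma 4.4.** *Let $q\in(0,1+\alpha)$. There are $0<\epsilon<1<K$, constants $T,\epsilon_0>0$, and an integer $L_0$ with the following property. If $L:=D(\eta)\in[L_0,\epsilon_0N]$ and $\sigma:=TL^2\wedge H_{\{D\notin(\epsilon L,KL)\}}$, then*
$$\mathbb E_\eta[D(\eta_N(\sigma))^q]\le L^q/2.$$

*Proof.* It suffices to find $\epsilon,K,T$ for which the upper limit of $L^{-q}\mathbb E_\eta[D(\eta_N(\sigma))^q]$ is less than $1/2$ in every local limit.

Take $p\in(q,1+\alpha)$ in Section 4.2, and let $K>M$. Choose $\delta$ small as in Lemma 4.3, and then $t_0$ as in Lemma 4.2. Consider the event
$$E:=\{\eta_N(t_0L)\in\mathcal R,\ D(\eta_N(t_0L))\le ML\}.$$
Let $\sigma'$ be the minimum of $TL^2$ and the first exit time from $\mathcal R$ after $t_0L$. Dynkin's formula and Lemma 4.3 give
$$\mathbb E_\eta\Big[\mathbf 1_E\Big(V\big(Y(\eta_N(\sigma'))\big)+c_1\frac{\sigma'-t_0L}{L^2}\Big)\Big]\le C_0+o(1).$$
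Here $C_0$ bounds $V(Y)$ on $\{D\le ML\}$, and is independent of $\epsilon,K,T,\delta$.

If $E$ holds and $D(\eta_N(\sigma'))\ge KL$, then for small $\delta$ we have $\|Y\|\ge K/(2\kappa)$ at time $\sigma'$. Hence $V(Y)\ge c_2K^p$ at that time, with $c_2$ also independent of $\epsilon,K,T,\delta$.

On the event of Lemma 4.2, the inequality $D(\eta_N(\sigma))>\epsilon L$ implies that $\sigma>t_0L$, that $E$ holds, and that $\sigma'=\sigma$. In this case either $D(\eta_N(\sigma'))\ge KL$ or $\sigma'=TL^2$. Since $D(\eta_N(\sigma))\le KL+1$ always, we conclude that
$$\limsup L^{-q}\,\mathbb E_\eta[D(\eta_N(\sigma))^q]\le\epsilon^q+K^q\Big(\frac{C_0}{c_2K^p}+\frac{C_0}{c_1T}\Big).$$
Choose $\epsilon$ small, then $K$ large, and finally $T$ large. ∎

*Proof of Theorem 1.2.* We run the process in stages. A stage starting at $D=L\in[L_0,\epsilon_0N]$ ends at the time $\sigma$ of Lemma 4.4. A stage starting at $1\le L<L_0$ ends after one unit of time, or earlier if $D$ reaches $0$ or $L_0$. In either case the stage lasts at most $C_1L^2$, and $D\le C_1L$ throughout, for some $C_1\ge1$.

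A stage of the second kind ends at $D=0$ with probability at least some $p_0>0$ independent of $N$. Indeed, the particles can be brought to $x$ by at most $\kappa L_0$ jumps, each of rate at least $c/L_0$, and the total jump rate is bounded.

Let $d_0:=D(\eta)$, and let $d_j$ be the value of $D$ after $j$ stages. If $d_j$ lies in neither of the two ranges, stop and set all later values equal to $0$. Choose $B$ with $(1-p_0)(L_0^q+B)\le B$, and put
$$\varphi(d):=d^q+B\mathbf 1_{\{d\ge1\}},\qquad\beta:=\frac{B+1/2}{B+1}<1.$$
For both kinds of stage, the conditional expectation of $\varphi(d_{j+1})$ is at most $d_j^q/2+B\le\beta\varphi(d_j)$. Hence $\mathbb E_\eta[d_j^q]\le(1+B)\beta^jD(\eta)^q$. By Markov's inequality, for each fixed $a>0$,
$$\mathbb P_\eta\big[d_j>a\beta^{j/(2q)}R\text{ for some }j\ge0\big]\le C\,(D(\eta)/R)^q.$$

Choose $a<\epsilon_0\wedge C_1^{-1}$ with $C_1a^2\sum_{j\ge0}\beta^{j/q}<1$. Outside the displayed event, no $d_j$ exceeds $\epsilon_0N$, so the procedure ends at $\xi_N^x$ after finitely many stages. Its total duration is less than $R^2$, and $D$ stays below $R$. ∎

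Taking $R=\tilde\ell_N$ proves Theorem 1.1-(1).

## 5. Test Function Construction

Fix $x\in S_\star$ and $\epsilon\in(0,1/10)$. Choose a smooth $\omega\ge0$ that vanishes outside $(3\epsilon,1-3\epsilon)$, equals a constant $\omega_\epsilon$ on $[4\epsilon,1-4\epsilon]$, and is monotone on each of the two remaining intervals. Normalize it so that
$$\Phi(t):=\int_0^ts^\alpha(1-s)^\alpha\omega(s)\,ds$$
satisfies $\Phi(1)=1$, and extend $\Phi$ by constants outside $[0,1]$. Then $\omega_\epsilon\to1/\mathcal I_\alpha$ as $\epsilon\to0$.

For $y\in I=S_\star\setminus\{x\}$, let $h^*_{i,y}$ be the analogue of $h_{i,x,y}$ for the adjoint generator $Q_i^*$ in $L^2(m_i)$. A walk and its adjoint have the same capacities, so $-Q_i^*h_{i,y}^*=c_i(x,y)(\mathbf 1_x-\mathbf 1_y)$. Equivalently, for every $f:S\to\mathbb R$,
$$\mathsf b_i(f,h^*_{i,y})=c_i(x,y)[f(x)-f(y)].\tag{5.1}$$

Take a smooth $\chi:[0,1]\to[0,1]$ equal to $0$ on $[0,\epsilon]$ and to $1$ on $[2\epsilon,1]$. Define
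$$\mathcal X_y(\eta):=\frac1{N\tau(x,y)}\sum_i\sum_u\frac{\eta_i(u)\,h^*_{i,y}(u)}{c_i(x,y)},$$
$$\mathbb W(\eta):=\Phi\Big(\frac{n_x}N+\sum_{y\in I}\chi\Big(\frac{n_x}N\Big)\chi\Big(\frac{n_y}N\Big)\Big(\mathcal X_y(\eta)-\frac{n_x}N\Big)\Big).$$
Then $0\le\mathbb W\le1$, and moving one particle changes $\mathbb W$ by at most $C_\epsilon/N$. Moreover,
$$\mathbb W=0\ \text{ if }n_x\le\epsilon N,\qquad\mathbb W=1\ \text{ if }n_x\ge(1-\epsilon)N.\tag{5.2}$$

For $F:\Omega_N\to\mathbb R$ and $\xi\in\Omega_N^i$, write $F_\xi^i(u):=F(\xi+\delta_u^i)$. For $\xi\in\mathcal T^y$, put
$$a_y(\xi):=\frac{\mathfrak a(n_x)\mathfrak a(n_y)\,\omega(n_x/N)}{N^{1+2\alpha}\,\tau(x,y)},\qquad e_\xi^i:=\mathbb W_\xi^i-\frac{a_y(\xi)}{c_i(x,y)}\,h^*_{i,y}.$$
If $\xi$ belongs to no tube, put $e_\xi^i:=\mathbb W_\xi^i$.

**Lemma 5.1.** *For fixed $\epsilon$,*
$$\theta_N\sum_i\sum_{\xi\in\Omega_N^i}\hat\nu_N(\xi)\,(\operatorname{osc}e_\xi^i)^2\to0.$$

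*Proof.* The oscillation vanishes off $\mathcal O$ by (5.2), and it is $O(1/N)$ on $\mathcal O$. By Lemma 2.2, it suffices to show that it is $o(1/N)$ uniformly on $\mathcal T^y\cap\mathcal B$.

Take $\xi$ in this set and $\eta=\xi+\delta_u^i$. Only the index $y$ contributes to the sum defining $\mathbb W(\eta)$. By the definitions of $\mathcal B$ and $\tau$, we have $\mathcal X_y(\eta)=n_x/N+o(1)$. If the product of the two cutoffs is not $1$, then $n_x/N$ is within $2\epsilon+o(1)$ of $\{0,1\}$, where $\Phi$ is locally constant. So in every case $\mathbb W(\eta)=\Phi(\mathcal X_y(\eta))$.

The mean value theorem now gives
$$\mathbb W_\xi^i(u)-\mathbb W_\xi^i(v)=\big[\Phi'(n_x/N)+o(1)\big]\frac{h^*_{i,y}(u)-h^*_{i,y}(v)}{N\tau(x,y)c_i(x,y)}.$$
Since $n_y/N=1-n_x/N+o(1)$, we have $\Phi'(n_x/N)=N\tau(x,y)a_y(\xi)+o(1)$. This proves the lemma. ∎

## 6. Resolvent–$H^1$ Analysis

The weights in (1.1) satisfy
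$$\nu_N(\xi+\delta_u^i)\,g_i\big((\xi+\delta_u^i)(u)\big)=m_i(u)\,\hat\nu_N(\xi).$$
Therefore, for the inner product of $L^2(\nu_N)$,
$$\langle F',-\mathcal L_NF\rangle=\sum_i\sum_{\xi\in\Omega_N^i}\hat\nu_N(\xi)\,\mathsf b_i\big(F_\xi^i,(F')_\xi^i\big).\tag{6.1}$$
By stationarity and irreducibility,
$$|\mathsf b_i(f,h)|\le C\operatorname{osc}f\,\operatorname{osc}h,\qquad\mathsf b_i(f,f)\ge c\,(\operatorname{osc}f)^2.\tag{6.2}$$
Write $\mathcal D_N(F):=\langle F,-\mathcal L_NF\rangle$.

### 6.1. A Priori Estimates

Let $F_N$ solve (1.3), and put $f_N(y):=F_N(\xi_N^y)$. Constants may now depend on $\lambda$ and $\mathfrak g$.

**Lemma 6.1.** *We have $\|F_N\|_\infty\le C$ and $\theta_N\mathcal D_N(F_N)\le C$. Moreover, for all $y\in S_\star$ and $\eta\in\Omega_N$,*
$$|F_N(\eta)-f_N(y)|\le C\Big(\frac{D_y(\eta)}N+\frac{N^2}{\theta_N}\Big).$$

*Proof.* The first bound is the maximum principle. The second follows by testing (1.3) against $F_N$. For the third, let $H:=H_{\xi_N^y}$. The probabilistic formula for the resolvent and the strong Markov property give
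$$|F_N(\eta)-f_N(y)|\le C\,\mathbb E_\eta[1-e^{-\lambda H/\theta_N}]\le C\big(\mathbb P_\eta[H\ge N^2]+N^2/\theta_N\big).$$
Apply Theorem 1.2 with $q=1$ and $R=N$. ∎

Note that $N^2\ll\theta_N$, also when $\alpha=1$.

### 6.2. Dominant Part

**Lemma 6.2.** *With an $O(\epsilon)$ term uniform in large $N$,*
$$\theta_N\langle\mathbb W,-\mathcal L_NF_N\rangle=-\frac{\mathcal I_\alpha\omega_\epsilon}{\kappa_\star}\,\mathfrak Lf_N(x)+O(\epsilon)+o(1).$$

*Proof.* Insert the definition of $e_\xi^i$ into (6.1). By (6.2), Cauchy–Schwarz, and Lemmas 5.1 and 6.1, the terms containing $e_\xi^i$ contribute $o(1)$. By (5.1), what remains is $\sum_{y\in I}\Xi_y$, where
$$\Xi_y:=\theta_N\sum_i\sum_{\xi\in\mathcal T^y}\hat\nu_N(\xi)\,a_y(\xi)\,[F_N(\xi+\delta_x^i)-F_N(\xi+\delta_y^i)].$$

Fix the restriction $\varsigma$ of $\xi$ to $S\setminus\{x,y\}$, so that $|\varsigma|\le\ell_N$. Let $A'$ be $A$ minus the species counts of $\varsigma$, and let $N':=|A'|$. Take a uniformly random word with letter counts $A'$. Complete $\varsigma$ by placing the first $n$ letters at $x$ and the others at $y$, and let $\bar F_\varsigma(n)$ be the resulting mean of $F_N$.

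Passing from $n$ to $n+1$ moves the $(n+1)$th letter from $y$ to $x$. Sorting the words by this letter and by the counts on either side of it, we get
$$\binom{N'}{A'}[\bar F_\varsigma(n+1)-\bar F_\varsigma(n)]=\sum_i\sum_\xi\binom n{\xi(x)}\binom{N'-1-n}{\xi(y)}[F_N(\xi+\delta_x^i)-F_N(\xi+\delta_y^i)].$$
Here $\xi\in\Omega_N^i$ ranges over the extensions of $\varsigma$ with $n_x=n$. The factor $\mathfrak a(n_x)\mathfrak a(n_y)$ in $a_y$ cancels against $\hat\nu_N$, and hence
$$\Xi_y=\frac{\theta_N}{N^{1+\alpha}Z_N\tau(x,y)}\sum_{|\varsigma|\le\ell_N}\frac{\mathsf w(\varsigma)\binom{N'}{A'}}{\binom NA}\sum_n\omega\Big(\frac nN\Big)[\bar F_\varsigma(n+1)-\bar F_\varsigma(n)].$$

Sum by parts in $n$. The coefficients of $\bar F_\varsigma(n)$ are nonpositive with total $-\omega_\epsilon$ on $n\le4\epsilon N+1$. They are nonnegative with total $\omega_\epsilon$ on $n\ge(1-4\epsilon)N$, and they vanish elsewhere. In the first range $D_y\le5\epsilon N$, and in the second $D_x\le4\epsilon N$. By Lemma 6.1, the inner sum equals
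$$\omega_\epsilon[f_N(x)-f_N(y)]+O(\epsilon)+o(1),$$
uniformly in $\varsigma$.

The weights of the $\varsigma$ add up to $\Sigma_{\{x,y\}}(\ell_N)$. By Lemma 2.1 and (2.1),
$$\frac{\theta_N\,\Sigma_{\{x,y\}}(\ell_N)}{N^{1+\alpha}Z_N}\to\frac1{\kappa_\star\gamma_\alpha}.$$
Summing over $y$ completes the proof. ∎

*Proof of Theorem 1.5 and of Theorem 1.1-(2), (3).* By (5.2), $\mathbb W$ equals $1$ on $\mathcal E_N^x$ and $0$ on the other valleys. Test (1.3) against $\mathbb W$. Lemmas 2.1, 6.1 and 6.2 give
$$\lambda f_N(x)-\mathcal I_\alpha\omega_\epsilon\,\mathfrak Lf_N(x)=\mathfrak g(x)+O(\epsilon)+o(1).$$
The functions $f_N$ are bounded and do not depend on $\epsilon$. Letting $N\to\infty$ and then $\epsilon\to0$, we obtain $(\lambda-\mathfrak L)f_N(x)\to\mathfrak g(x)$ for every $x\in S_\star$. Thus $f_N\to\mathfrak f$. Since $\ell_N\ll N$, Lemma 6.1 yields Theorem 1.5. Parts (2) and (3) follow from [LMS25, Theorem 2.3]. ∎

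### 6.3. The Law at Fixed Times

General criteria for conclusions of this type are given in [LLM18]. Here we argue directly.

*Proof of Theorem 1.1-(4).* Let $P_s:=e^{s\mathcal L_N}$. By (6.1) and (6.2),
$$\langle F',\mathcal L_NF\rangle^2\le C\,\mathcal D_N(F)\mathcal D_N(F').$$
So the numerical range of $-\mathcal L_N$ lies in a sector $\{|\operatorname{Im}z|\le C\operatorname{Re}z\}$ independent of $N$. The standard estimate for such operators [Kat76, Chapter IX, §1.6] gives $\|\mathcal L_NP_s\|_{L^2\to L^2}\le C/s$, with a constant depending only on the sector. Consequently, for any probability measure $\mu\le K\nu_N$ and $0\le h\le s/2$,
$$\|\mu P_s-\mu P_{s-h}\|_{\rm TV}\le C\sqrt K\,h/s.\tag{6.3}$$

*Step 1: loss of memory.* Let $\nu^x:=\nu_N(\cdot\mid\mathcal E_N^x)$. Let $\check\nu^x$ be the same measure for the width $\lfloor N(\log N)^{-2\kappa}\rfloor$, which also satisfies (1.2). Both measures are at most $C\nu_N$. The point mass $\mu^x$ at $\xi_N^x$ is at most $Z_N\nu_N$, and $Z_N\le C(\log N)^{\kappa-1}$.

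Apply Theorem 1.2 with $R=N(\log N)^{-\kappa}$, the strong Markov property at $H_{\xi_N^x}$, and (6.3) for $\mu^x$. This gives
$$\sup_{s\ge N^2/2}\|\check\nu^xP_s-\mu^xP_s\|_{\rm TV}\le o(1)+C\sqrt{Z_N}\,(\log N)^{-2\kappa}=o(1).$$
Combining this with (6.3) for $\check\nu^x$, we obtain, for $s\ge N^2$ and $h\le N^2/2$,
$$\|\mu^xP_s-\mu^xP_{s-h}\|_{\rm TV}\le o(1)+Ch/N^2.$$
A second application of Theorem 1.2, with $R=\sqrt{N\ell_N}$, shows that $P_s(\eta,\cdot)$ is within $o(1)$ of $\mu^xP_s$, uniformly in $\eta\in\mathcal E_N^x$ and $s\ge N^2$. Averaging over $\nu^x$, we conclude that
$$\sup_{s\ge N^2}\ \sup_{\eta\in\mathcal E_N^x}\|P_s(\eta,\cdot)-\nu^xP_s\|_{\rm TV}\to0.\tag{6.4}$$

*Step 2: masses of the valleys.* By (6.3), the functions $t\mapsto\nu^xP_{\theta_Nt}(\mathcal E_N^y)$ are equicontinuous on compact subsets of $(0,\infty)$. By Theorem 1.5, their Laplace transforms converge to that of $p_t(x,y)$. Hence they converge to $p_t(x,y)$ for every $t>0$.

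*Step 3: conclusion.* By stationarity, $\nu^yP_s\le\nu^y$ on $\mathcal E_N^y$. So, for $h>0$,
$$\|\nu^yP_{\theta_Nh}-\nu^y\|_{\rm TV}=1-\nu^yP_{\theta_Nh}(\mathcal E_N^y)\to1-p_h(y,y).$$
For $0<h<t$, apply the Markov property at time $\theta_N(t-h)$, together with (6.4) and Step 2. Uniformly in $\eta\in\mathcal E_N^x$,
$$\Big\|P_{\theta_Nt}(\eta,\cdot)-\sum_yp_{t-h}(x,y)\,\nu^y\Big\|_{\rm TV}\le\max_y\,[1-p_h(y,y)]+o(1).$$
Letting $N\to\infty$ and then $h\to0$ finishes the proof. ∎
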